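\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\RB}{\mathfrak{RB}}
\newcommand{\As}{\mathfrak{As}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ta}{\overline{\mathrm{T}}}
\newcommand{\Tc}{\overline{\mathrm{T}}{}^{c}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Rg}{R^{\mathrm{gr}}}
\DeclareMathOperator{\gr}{gr}
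\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title[Deformations of Rota-Baxter operads]{Relative Koszul duality and the deformation theory of Rota-Baxter operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite-dimensional unital algebra $R$ defines an operad $\RB_R$ of associative algebras with operators. For $R=\bfk[\vep]/(\vep^2-\lambda\vep)$ it is the Rota-Baxter operad of weight $\lambda$. We prove that the deformation complex of the operad $\RB_R$ is quasi-isomorphic, as a dg Lie algebra, to the Hochschild complex of $R$ in positive degrees. Moreover $R\mapsto\RB_R$ is fully faithful and bijective on deformations. Hence the Rota-Baxter identity of nonzero weight is rigid, and that of weight zero deforms only to the modified Rota-Baxter identity. We also settle three problems left open by Wang and Zhou. We develop Koszul duality relative to a base operad, we construct the minimal model of the operad of morphisms of Rota-Baxter algebras, and we prove the homotopy descendent property.
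\end{abstract}

\subjclass[2020]{18M70, 17B38, 16E40, 16S80}
\keywords{deformation complex, Hochschild cohomology, homotopy morphism, Koszul duality, minimal model, operad, Rota-Baxter algebra}

\maketitle
\tableofcontents

\section*{Introduction}

A resolution of an operad can be used at two levels. It describes the deformations and the homotopy versions of the algebras over the operad. It also describes the deformations of the operad itself, that is, all the ways in which the defining identities can be perturbed without making the free algebras smaller. At the second level it is not enough to write down a complex: one wants its cohomology, and for this one has to understand the free algebras.

Rota-Baxter algebras go back to Baxter \cite{Bax60} and Rota \cite{Rot95}; see \cite{Guo12} for the general theory. Dotsenko and Khoroshkin \cite{DK13} computed the Quillen homology of their operad. Wang and Zhou \cite{WZ24} found its minimal model for every weight and derived from it the deformation complex of a Rota-Baxter algebra. Minimal models have since been obtained for Rota-Baxter systems \cite{QWZ25} and Rota-Baxter Lie algebras \cite{CWZ26}. Homotopy modules in weight zero are defined in \cite{QW25}, and the controlling $L_\infty$-algebra of an extended Rota-Baxter algebra in \cite{Yan26}. All this belongs to the first level.

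The second level is the local form of Rota's problem of classifying operator identities \cite{Rot95}. That problem is usually approached by prescribing the shape of an identity and testing it with Gr\"obner-Shirshov bases \cite{GGSZ14,GG16}. Here we determine all deformations of the Rota-Baxter identity, with no restriction on the new multilinear terms, and with associativity allowed to deform as well.

The answer is best stated for a family of identities. Let $R$ be a finite-dimensional unital algebra. Denote by $\RB_R$ the operad of associative algebras with operators $T_r$, linear in $r\in R$, such that
\begin{equation}\label{Eq: RB}
T_{1_R}=-\Id,\qquad T_r(a)T_s(b)=T_r\big(aT_s(b)\big)+T_s\big(T_r(a)b\big)+T_{rs}(ab).
\end{equation}
This family contains the Rota-Baxter operads of all weights, their modified and extended versions, and the operads of matching Rota-Baxter algebras of weight zero. Our main result, Theorem~\ref{Thm: main}, is an explicit quasi-isomorphism of dg Lie algebras
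\[
\mathrm{C}^{\geqslant1}(R,R)\xrightarrow{\ \sim\ }\Der_{\As}(\calm_R)
\]
from the Hochschild complex of $R$ to the derivations of a resolution $\calm_R$ of $\RB_R$. It follows that the flat deformations of $\RB_R$, as a nonsymmetric or as a symmetric operad, are exactly those induced by deformations of $R$ (Theorem~\ref{Thm: deformations}). We also show that the morphisms $\RB_R\to\RB_S$ which preserve the product are exactly the algebra maps $R\to S$ (Theorem~\ref{Thm: ff}).

The same methods solve three problems posed in \cite{WZ24}. First, Wang and Zhou suggest that Rota-Baxter operators are Koszul relative to the associative product, and they ask for a theory which would explain why these operators are governed by a dg Lie algebra. We give such a theory over any base operad without nontrivial unary operations (Theorems~\ref{Thm: Koszul} and~\ref{Thm: PBW}). Secondly, they ask for homotopy morphisms and for the minimal model of the corresponding coloured operad. Thirdly, they ask for a homotopy version of the descendent property. These are Theorems~\ref{Thm: morphisms} and~\ref{Thm: descendent}.

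We use several known ideas. The description of Rota-Baxter operators by subalgebras is classical \cite{Atk63,Sem83}, and Lemma~\ref{Lem: Lie map} is in the spirit of derived brackets \cite{Vor05}. The comparison with a monomial operad follows \cite{DK13}. Theorem~\ref{Thm: PBW} is a relative form of nonhomogeneous Koszul duality \cite{PP05}. The definition of homotopy morphisms through a coloured operad is due to Markl \cite{Mar04}. For the usual Rota-Baxter operad, the resolution of Section~\ref{Sec: resolution} is a quotient of the minimal model of \cite{WZ24}, and we regard it as a tool.

Some limits should be stated. We do not treat Rota-Baxter Lie or commutative algebras. Our relative Koszul duals consist of free generators over the base operad, so operators of differential type are not covered. We do not study the composition of homotopy morphisms.

Section~\ref{Sec: prelim} fixes notation. Relative Koszul duality is developed in Section~\ref{Sec: Koszul} and applied to $\RB_R$ in Section~\ref{Sec: resolution}. Section~\ref{Sec: morphisms} deals with homotopy morphisms and descendent algebras. The main theorem is proved in Section~\ref{Sec: complex}. Its consequences and some examples occupy Section~\ref{Sec: deformations}.

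The ground field $\bfk$ has characteristic $0$. Operads have no operations of arity $0$ and are nonsymmetric unless we say otherwise. Our reference for operads is \cite{LV12}.

\section{Preliminaries}\label{Sec: prelim}

\subsection{Filtrations and minimal models}

We grade homologically and use the Koszul sign rule. All our filtrations of complexes are finite, or increasing, exhaustive and bounded below in each degree. So a filtered map is a quasi-isomorphism if its associated graded map is one, and $\gr\mathrm{H}_\bullet$ is a subquotient of $\mathrm{H}_\bullet(\gr)$.

We write $\calf(X)$ for the free operad on a collection $X$, and $\calp\langle X\rangle$ for the coproduct of $\calp$ and $\calf(X)$. The latter is a direct sum of tensor products of components of $\calp$ and $X$. Hence $\calp\mapsto\calp\langle X\rangle$ preserves quasi-isomorphisms.

An operad $\calq=\bigoplus_{w\geqslant0}\calq^{(w)}$ graded by weight is \emph{connected} if $\calq^{(0)}(1)=\bfk$. It then has a minimal model. The generators of this model form the Quillen homology $\calh(\calq)$, which is the desuspended homology of the reduced bar construction \cite{DCV13,DK13}. This weight, which will count operators, is unrelated to the weight $\lambda$ of a Rota-Baxter algebra.

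\subsection{Tensor coalgebras}

Let $\Ta(W)$ and $\Tc(W)$ be the reduced tensor algebra and coalgebra, and let $\pr$ be the projection onto $W$. A morphism or coderivation from a conilpotent coalgebra to $\Tc(W)$ is determined by its composite with $\pr$, called its corestriction. An $A_\infty$-structure on $A$ is a codifferential $b$ on $\Tc(sA)$. For an associative algebra $R$, the space $A\ot R$ is again an $A_\infty$-algebra, and an $A_\infty$-morphism $f$ induces an $A_\infty$-morphism $f\ot R$.

We recall how a morphism is moved along a prescribed homotopy.

\begin{lem}\label{Lem: homotopy}
Let $\alpha:(C,b)\to(E,b')$ be a morphism of dg tensor coalgebras, and let $h$ be a map of degree $1$ from $C$ to the cogenerators of $E$. There are a unique morphism of dg coalgebras $\beta$ and a unique $(\alpha,\beta)$-coderivation $H$ such that $\pr H=h$ and $\beta-\alpha=b'H+Hb$.
\end{lem}

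\begin{proof}
The equation $\pr\,\beta=\pr\,\alpha+\pr\,b'H+hb$ determines a morphism of graded coalgebras $\beta$, together with $H$, by induction on tensor length. Put $e=\beta-\alpha-b'H-Hb$ and $e'=b'\beta-\beta b=b'e-eb$. Then $\pr\,e=0$ and $\Delta e=(\alpha\ot e+e\ot\beta+H\ot e')\Delta$. Induction on the length gives $e=e'=0$.
\end{proof}

\subsection{Rota-Baxter algebras of type $R$}

Throughout, $R$ and $S$ are nonzero finite-dimensional unital algebras. Other algebras need not be unital, and $A^+=\bfk\oplus A$. The operad $\RB_R$ was defined by \eqref{Eq: RB}, and it depends functorially on $R$. Its product $\mu$ defines a morphism from the associative operad $\As$.

Fix a decomposition $R=\bfk1_R\oplus V$. Identity \eqref{Eq: RB} is automatic if $r$ or $s$ equals $1_R$. Thus an $\RB_R$-structure on $A$ is given by the map $T:A\ot V\to A$, $a\ot v\mapsto T_v(a)$. The identity says precisely that the graph
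\[
\Gamma=\{\,y+T(y)\ot1_R\mid y\in A\ot V\,\}
\]
is a subalgebra of $A\ot R$. We call $\Gamma$ the descendent algebra.

\begin{exam}
For $R_\lambda=\bfk[\vep]/(\vep^2-\lambda\vep)$, the operator $T_\vep$ is a Rota-Baxter operator of weight $\lambda$. The algebra $\bfk[\vep]/(\vep^2-\lambda\vep-\kappa)$ gives the extended Rota-Baxter algebras of \cite{ZGQ24}. The algebra $\Rg=\bfk\oplus V$ with $V^2=0$ gives the matching Rota-Baxter algebras of weight zero \cite{GGZ19}. Related identities indexed by semigroups are studied in \cite{FP21}.
\end{exam}

\section{Relative Koszul duality}\label{Sec: Koszul}

Let $\calp$ be an operad with $\calp(1)=\bfk$, and let $\calq$ be a weight-graded operad with $\calq^{(0)}=\calp$. Both are concentrated in degree $0$.

\begin{defn}
The operad $\calq$ is \emph{Koszul over $\calp$} if $\calh(\calq)^{(w)}$ is concentrated in degree $w-1$ for every $w\geqslant1$. A \emph{Koszul resolution} of $\calq$ is a weight-preserving quasi-isomorphism $(\calp\langle X\rangle,d)\to\calq$ under $\calp$, where $X=\bigoplus_{w\geqslant1}X^{(w)}$ and $X^{(w)}$ lies in degree $w-1$.
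\end{defn}

When $\calp$ is trivial this is ordinary Koszulness. In general $\calp$ need not be Koszul or quadratic. For $X$ as above we have the following count:
\begin{equation}\label{Eq: count}
\text{a monomial of $\calp\langle X\rangle$ of weight $w$ and degree $n$ has $w-n$ vertices from $X$.}
\end{equation}
In particular, the differential of a Koszul resolution is quadratic in $X$.

\begin{thm}\label{Thm: Koszul}
The operad $\calq$ is Koszul over $\calp$ if and only if it has a Koszul resolution. This resolution is unique up to isomorphism, and $X\cong\bigoplus_{w\geqslant1}\calh(\calq)^{(w)}$.
\end{thm}

\begin{proof}
Suppose that $\calq$ is Koszul over $\calp$. Its minimal model has the form $(\calp_\infty\langle X\rangle,d)$, where $\calp_\infty$ is the minimal model of $\calp$ and $X^{(w)}$ lies in degree $w-1$. A monomial of weight $w$ with $j$ vertices from $X$ has degree at least $w-j$. So every term of $dX$ has at least two such vertices. Filter each weight component by the number of these vertices. On the associated graded complex only the differential of $\calp_\infty$ remains. Hence the base change $\calp_\infty\langle X\rangle\to\calp\langle X\rangle$ is a quasi-isomorphism, and the map to $\calq$ factors through it.

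Conversely, take a Koszul resolution and filter its bar construction in the same way. The associated graded object is the bar construction of $(\calp\langle X\rangle,0)$, whose minimal model is $\calp_\infty\langle X\rangle$. So in positive weight the projection onto indecomposables identifies $\calh(\calq)$ with $X$.

Two Koszul resolutions are related by a quasi-isomorphism, by the lifting property. By the previous paragraph it is bijective on indecomposables. The graded Nakayama lemma shows that it is surjective. The same lemma applies to a section of it as a map of graded operads under $\calp$, so it is bijective.
\end{proof}

We call $(X,d)$ the \emph{Koszul dual of $\calq$ over $\calp$}. Inhomogeneous relations, such as the Rota-Baxter identity of nonzero weight, are handled by the next theorem.

\begin{thm}\label{Thm: PBW}
Let $\calq'$ be an operad with an exhaustive filtration $\calp=F_0\subset F_1\subset\cdots$. Suppose that $\gr\calq'$ is Koszul over $\calp$, with Koszul dual $(X,d)$.
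\begin{itemize}
\item[(i)] There is a quasi-isomorphism $(\calp\langle X\rangle,d+d_1+d_0)\to\calq'$ under $\calp$, in which each term of $d_iX$ has exactly $i$ vertices from $X$.
\item[(ii)] For every $\calp$-algebra $A$, the space $s^{-1}\prod_n\Hom(X(n),\End_A(n))$ is a curved dg Lie algebra. Its Maurer-Cartan elements are the $\calq'$-structures on $A$ which extend the $\calp$-structure. If $d_0=0$, it is a dg Lie algebra.
\end{itemize}
\end{thm}

\begin{proof}
(i) Filter $M=\calp\langle X\rangle$ by weight and put $M_{-1}=\calq'$. A lift of $X^{(1)}\to F_1/F_0$ to $F_1$ defines a morphism of operads $d':M_0\to M_{-1}$. Suppose that a derivation $d'$ has been defined on the generators of degree $<n$, that $d'd'=0$, and that $d'-d$ lowers the weight. The complex $M_{n-1}\to\cdots\to M_{-1}\to0$ is then exact in degrees $\leqslant n-2$ at each step of the filtration, since its associated graded complex is.

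Let $x\in X$ be a basis element of degree $n$, hence of weight $n+1$. Then $d'(dx)$ is a cycle in $F_nM_{n-2}$. So it equals $d'y$ with $y\in F_nM_{n-1}$, and we put $d'x=dx-y$. By \eqref{Eq: count}, each term of $y$ has at most one vertex from $X$. The resulting map $(M,d')\to\calq'$ is a quasi-isomorphism because its associated graded map is one.

(ii) The derivation $d'$ is a square-zero vector field on $\prod_n\Hom(X(n),\End_A(n))$, the graded space of morphisms of graded operads $\calp\langle X\rangle\to\End_A$ under $\calp$. By (i), it is polynomial of degree at most two. Its quadratic, linear and constant parts are the bracket, the differential and the curvature. Its zeros of degree $0$ are the morphisms of dg operads $M\to\End_A$ under $\calp$. These factor through $\mathrm{H}_0(M)=\calq'$.
\end{proof}

Now take $\calp=\As$ and a finite-dimensional space $V$. Let $X_V(n)=V^{\ot n}$, placed in degree $n-1$ and weight $n$. An algebra over $\As\langle X_V\rangle$ is a graded associative algebra $A$ with a map of degree $0$
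\[
t=(t_n)_{n\geqslant1}:\ \Tc(sA\ot V)\longrightarrow sA.
\]
The \emph{depth} of a monomial is the sum, over its leaves, of the number of vertices from $X_V$ between the leaf and the root. In a given arity and weight there are only finitely many monomials, so depth defines a finite filtration.

\begin{lem}\label{Lem: monomial}
Let $b_2$ be the suspended product and put $d_{\mathrm{mon}}t_n=-\sum_{i+j=n}b_2(t_i\ot t_j)$. Then $(\As\langle X_V\rangle,d_{\mathrm{mon}})$ is a Koszul resolution of the operad defined over $\As$ by the relations $T_u(a)T_v(b)=0$, for $u,v\in V$.
\end{lem}

\begin{proof}
The homology in degree $0$ is clearly this operad. The sum of all arity components is the free algebra $F$ on one generator $x$. As a dg algebra, $F$ is the free product of $\Ta(x)$ and the cobar construction of $\Tc(sF\ot V)$. That cobar construction is quasi-isomorphic to $F\ot V$, with the weight raised by one. By the K\"unneth formula and induction on the weight, $F$ has homology only in degree $0$.
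\end{proof}

This gives a criterion for identities of Rota-Baxter type.

\begin{prop}\label{Prop: criterion}
Let $\calq'$ be generated over $\As$ by operators $T_v$, $v\in V$, and filter it by the number of operators. Suppose that each $T_u(a)T_v(b)$ equals in $\calq'$ a combination of monomials of the shapes $TT(ab)$, $T(aT(b))$, $T(T(a)b)$ and of monomials with at most one operator. Suppose also that the monomials with no divisor of the shape $T(a)T(b)$ form a basis of $\calq'$. Then $\gr\calq'$ is Koszul over $\As$.
\end{prop}

\begin{proof}
Rewriting a divisor $T(a)T(b)$ lowers the weight, or keeps it and raises the depth. So the same monomials form a basis of $\gr\calq'$. In this basis, the bar differential of $\gr\calq'$ is that of the operad in Lemma~\ref{Lem: monomial} plus terms raising the depth. The claim follows from that lemma and Theorem~\ref{Thm: Koszul}.
\end{proof}

For instance, the Nijenhuis operad is Koszul over $\As$, by the basis given in \cite{LG12}.

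\section{The Koszul resolution of $\RB_R$}\label{Sec: resolution}

Let $\calm=\As\langle X_V\rangle$, with $R=\bfk1_R\oplus V$. For an $\calm$-algebra $A$ put
\[
C=\Tc(sA\ot V),\qquad E=\Tc(sA\ot R).
\]
Let $\gamma:C\to E$ be the coalgebra morphism with corestriction $\pr+t\ot1_R$. It should be thought of as the graph of $t$. Let $\pi:E\to C$ be induced by the projection $R\to V$, and let $\pr_0:E\to sA$ be the coefficient of $1_R$ in $\pr$. Define
\[
\rho=\pr_0-t\pi:\ E\longrightarrow sA.
\]
Then $\pi\gamma=\Id$ and $\rho\gamma=0$. For a coalgebra morphism $\beta$ with target $E$, the map $\beta-\gamma\pi\beta$ has corestriction $\rho\beta\ot1_R$. So $\beta$ factors through $\gamma$ if and only if $\rho\beta=0$.

Let $\xi$ be a coderivation of $E$. Then $\xi_C=\pi\xi\gamma$ is a coderivation of $C$, and
\begin{equation}\label{Eq: defect}
\xi\gamma-\gamma\xi_C\ \text{ is the coderivation along $\gamma$ with corestriction }\ \rho\xi\gamma\ot1_R.
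\end{equation}

A Hochschild cochain $c:R^{\ot n}\to R$, with $n\geqslant1$, defines the operation
\[
(a_1\ot r_1,\dots,a_n\ot r_n)\longmapsto a_1\cdots a_n\ot c(r_1,\dots,r_n)
\]
on $A\ot R$, and hence a coderivation $\hat c$ of $E$ of degree $1-n$. The map $c\mapsto\hat c$ takes the Gerstenhaber bracket to the commutator. Let $D_c$ be the derivation of the operad $\calm$ which vanishes on $\As$ and satisfies
\[
D_c(t)=-\rho\,\hat c\,\gamma.
\]

\begin{lem}\label{Lem: Lie map}
We have $[D_c,D_{c'}]=D_{[c,c']}$.
\end{lem}

\begin{proof}
A derivation $\theta$ of $\calm$ acts on a free algebra $A$. It therefore acts by commutators on the maps between $C$, $E$ and $sA$. Since $\pi\gamma=\Id$, we have $\rho\,\theta(\gamma)=\theta(t)$.

Put $\xi=\hat c$, $\eta=\hat c'$ and $\sigma=(-1)^{|\xi||\eta|}$. By \eqref{Eq: defect}, $D_c(\gamma)=\gamma\xi_C-\xi\gamma$. Using $\rho\gamma=0$ and $D_c(\eta)=0$, we find
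\[
\rho\,D_cD_{c'}(\gamma)=\rho\,D_c(\gamma\eta_C-\eta\gamma)
=-\rho\xi\gamma\eta_C-\sigma\rho\eta\gamma\xi_C+\sigma\rho\eta\xi\gamma.
\]
In the graded commutator the first two terms cancel, and $-\rho[\xi,\eta]\gamma$ remains.
\end{proof}

Let $m_R$ be the product of $R$ and put $b=\hat m_R$. By the lemma, $d=D_{m_R}$ has square zero. We write $\calm_R=(\calm,d)$, so that $dt=-\rho b\gamma$. The component $dt_2$ is, up to sign, the relation \eqref{Eq: RB} for $T=t_1$. Hence $\mathrm{H}_0(\calm_R)=\RB_R$.

\begin{prop}\label{Prop: resolution}
The map $\calm_R\to\RB_R$ is a quasi-isomorphism. For the filtration by the number of operators $T_v$ with $v\in V$, we have $\gr\RB_R=\RB_{\Rg}$, and this operad is Koszul over $\As$. The monomials with no divisor $T_u(a)T_v(b)$ form a basis of $\RB_R$.
\end{prop}

\begin{proof}
The terms of $dt_n$ which involve a product of two elements of $V$ have weight $<n$. The other terms have weight $n$. Thus $\gr\calm_R=\calm_{\Rg}$.

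For $\Rg$, the differential is $d_{\mathrm{mon}}$ plus terms of the shapes $t_i(\dots,a\,t_j(\dots),\dots)$ and $t_i(\dots,t_j(\dots)\,a,\dots)$. These raise the depth. By Lemma~\ref{Lem: monomial}, the homology of $\calm_{\Rg}$ is concentrated in degree $0$ and has the stated basis. The weight filtration gives the assertions for $R$.
\end{proof}

So the Koszul dual of the Rota-Baxter operad over $\As$ has one generator $t_n$ in each weight. For $R=R_\lambda$ we have $d_0=0$, and Theorem~\ref{Thm: PBW} explains why Rota-Baxter operators are governed by a dg Lie algebra.

\section{Homotopy morphisms and the descendent property}\label{Sec: morphisms}

In this section $R=R_\lambda$ and $V=\bfk\vep$. The maps $\gamma$, $\pi$ and $\rho$ make sense for any graded space $A$ with a map $t$. Let $A$ be an $A_\infty$-algebra with suspended operations $b_k$, and let $b$ be the codifferential of $E$. In brace notation,
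\[
\rho b\gamma=\sum_{k\geqslant1}b_k(t\ot\cdots\ot t)-\sum_{0\leqslant j<k}\lambda^{k-j-1}\,t\big\{b_k\{\underbrace{t,\dots,t}_{j}\}\big\}.
\]
Comparing with \cite[Section 2]{WZ24}, we see that a homotopy Rota-Baxter algebra of weight $\lambda$ is a triple $(A,b,t)$ with $\rho b\gamma=0$. Let $\RB_\infty$ be the corresponding dg operad. It is generated by the $b_n$ with $n\geqslant2$ and the $t_n$ with $n\geqslant1$. The main theorem of \cite{WZ24} states that $\RB_\infty\to\RB_{R_\lambda}$ is the minimal model.

For such an algebra, \eqref{Eq: defect} gives $b\gamma=\gamma b_C$. Hence $b_C$ is a second $A_\infty$-structure on $A\cong A\ot V$. We denote this $A_\infty$-algebra by $A_\star$; compare \cite[Section 9]{WZ21}. Then $\gamma$ is an $A_\infty$-morphism $A_\star\to A\ot R$.

\subsection{The minimal model for morphisms}

Let $A$ and $A'$ be homotopy Rota-Baxter algebras. Take an $A_\infty$-morphism $f:A\to A'$ and a map $h:C\to sA'$ of degree $1$. Apply Lemma~\ref{Lem: homotopy} to $\alpha=(f\ot R)\gamma$ and $h\ot1_R$. This produces an $A_\infty$-morphism $\beta:A_\star\to A'\ot R$.

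\begin{defn}
The pair $(f,h)$ is a \emph{homotopy morphism} if $\rho'\beta=0$, that is, if $\beta$ factors through the graph $\gamma'$.
\end{defn}

In arity one the condition says that $h_1$ is a chain homotopy between $f_1t_1$ and $t_1'f_1$. A strict morphism is a homotopy morphism with $h=0$.

\begin{thm}\label{Thm: morphisms}
Homotopy morphisms are the algebras over a quasi-free two-coloured dg operad $\caln$ with generators $b_n,b_n'$ for $n\geqslant2$ and $t_n,t_n',f_n,h_n$ for $n\geqslant1$. It is the minimal model of the operad of morphisms of Rota-Baxter algebras of weight $\lambda$.
\end{thm}

\begin{proof}
Start with the quasi-free operad of two homotopy Rota-Baxter algebras and an $A_\infty$-morphism $f$. Write $\partial$ for its differential, and adjoin free generators $h_n$ and $\partial h_n$. By the recursion in Lemma~\ref{Lem: homotopy}, the component $e_n$ of $e=\rho'\beta$ is $\partial h_n$ plus terms which involve $h_j$ and $\partial h_j$ only for $j<n$. So the $e_n$ may replace the $\partial h_n$ as free generators.

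The components of $\omega=\beta-\gamma'\pi'\beta$ lie in the ideal $(e)$. Also $\rho'\omega=e$ and $eb_C=\rho'b'\beta=\rho'b'\omega$. Separate the linear parts of $b_C$ and $b'$ from their higher parts $b_{C,+}$ and $b'_+$. The last equation becomes
\[
\partial e=e\,b_{C,+}+(\partial\rho')\,\omega-\rho'b'_+\omega.
\]
So $(e)$ is a dg ideal, and $\caln$ is the quotient by it. The differential of $\caln$ is decomposable. It is triangular when the generators are ordered first by arity and then as $b,b',t,t',f,h$.

Each nonzero component of the operad of strict morphisms of $\RB_\infty$-algebras is a copy of some $\RB_\infty(n)$. By \cite{WZ24}, it suffices to show that the map from $\caln$ to this operad is a quasi-isomorphism.

All formulas are homogeneous if $t_n,t_n',h_n$ have weight $n$, the scalar $\lambda$ has weight $1$, and the other generators have weight $0$. Filtering by weight, we may assume that $\lambda=0$. In each arity and weight, filter by the number of vertices other than $f_1$. Let $Z$ be the collection of generators of $\RB_\infty$. Write $\bar z=f_n$ for $z=b_n$, and $\bar z=h_n$ for $z=t_n$. The associated graded differential is
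\[
\partial\bar z=\pm\big(f_1\circ z-z'\circ(f_1\ot\cdots\ot f_1)\big),
\]
and it vanishes on the other generators.

Consider the free algebra on a pair of spaces $(U,U')$. Its first colour is the free $\calf(Z)$-algebra $F=U\oplus Z(F)$, where $Z(F)=\bigoplus_nZ(n)\ot F^{\ot n}$. Its second colour is the free $\calf(Z)$-algebra on
\[
U'\oplus f_1(U)\oplus f_1(Z(F))\oplus\bar Z(F).
\]
By induction on the size of trees, we may replace the generators $f_1(Z(F))$ by $\partial\bar Z(F)$. So the homology of the second colour is the free $\calf(Z)$-algebra on $U'\oplus U$. This is the second colour of the free strict morphism on $(U,U')$, as required.
\end{proof}

\subsection{The homotopy descendent algebra}

Given a homotopy Rota-Baxter algebra $(A,b,t)$, define $t^\star$ by induction on the arity:
\begin{equation}\label{Eq: tstar}
t^\star=\sum_{0\leqslant j<k}\lambda^{k-j-1}\,t_k\{\underbrace{t^\star,\dots,t^\star}_{j}\}.
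\end{equation}
Thus $t^\star_1=t_1$ and $t^\star_2=t_2(t_1\ot\Id+\Id\ot t_1)+\lambda t_2$.

\begin{thm}\label{Thm: descendent}
The pair $(A_\star,t^\star)$ is a homotopy Rota-Baxter algebra of weight $\lambda$. The pair $(t,0)$ is a homotopy morphism from $(A_\star,t^\star)$ to $(A,t)$.
\end{thm}

\begin{proof}
Let $\gamma^\star$ and $\rho^\star$ be the maps attached to $t^\star$, and let $b^\star$ be the codifferential of $A_\star\ot R$. Consider the $A_\infty$-morphism
\[
\varphi=\gamma\ot R:\ A_\star\ot R\longrightarrow A\ot R\ot R.
\]
Let $\tau$ be $\pr$ followed by the coefficient of $\vep\ot1$ minus the coefficient of $1\ot\vep$. For $\varphi\gamma^\star$, these two coefficients are the two sides of \eqref{Eq: tstar}. So $\varphi\gamma^\star$ lands in the tensor coalgebra of $A\ot(R\ot R)^{S_2}$, which is an $A_\infty$-subalgebra. Since $\varphi$ commutes with the codifferentials, we get $\tau\varphi\gamma^\star=0$ and $\tau\varphi b^\star\gamma^\star=0$.

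Put $\xi=b^\star\gamma^\star-\gamma^\star(b^\star)_C$. Then $\tau\varphi\xi=0$. By \eqref{Eq: defect}, $\xi$ is the coderivation along $\gamma^\star$ with corestriction $e\ot1_R$, where $e=\rho^\star b^\star\gamma^\star$. If $e$ vanishes in arities $<n$, then the component of arity $n$ of $\tau\varphi\xi$ is $e_n$. Hence $e=0$, which is the first claim.

Let $p_1,p_2:R\ot R\to R$ send $\vep$ to $0$ in the first and second factor respectively. Setting $\vep=0$ in $\gamma$ shows that the $t_n$ form an $A_\infty$-morphism $A_\star\to A$, and $t\ot R=p_1\varphi$. The maps $p_1$ and $p_2$ agree on symmetric tensors. Therefore $(t\ot R)\gamma^\star=p_2\varphi\gamma^\star$. Finally $p_2\varphi$ factors through $\gamma$, which is the second claim.
\end{proof}

\section{From the Koszul resolution to the deformation complex of the operad}\label{Sec: complex}

We return to an arbitrary $R$. The \emph{deformation complex} of $\RB_R$ is the dg Lie algebra $\Der_\As(\calm_R)$ of derivations vanishing on $\As$. Proposition~\ref{Prop: extra} will show that allowing the product to deform adds no cohomology. Let $\mathrm{C}^{\geqslant1}(R,R)$ be the Hochschild dg Lie algebra of $R$ without its $0$-cochains.

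\begin{thm}\label{Thm: main}
The map $D:\mathrm{C}^{\geqslant1}(R,R)\to\Der_\As(\calm_R)$ is a quasi-isomorphism of dg Lie algebras.
\end{thm}

By Lemma~\ref{Lem: Lie map}, $D$ is a morphism of dg Lie algebras. To compute the cohomology of its target, we interpret cochains as elements of one free $\RB_R$-algebra. We then build that algebra by attaching free associative generators.

\subsection{The universal cochain complex}

Put $K^n=\Hom(V^{\ot n},\RB_R(n))$ for $n\geqslant1$. Then $K$ is the complex of derivations $\calm_R\to\RB_R$ which vanish on $\As$. The projection $\Der_\As(\calm_R)\to K$ is a quasi-isomorphism. Indeed, restriction to $t_1,\dots,t_n$ presents both sides as limits of towers of surjections, and Proposition~\ref{Prop: resolution} applies to the successive kernels. Let
\[
\Theta:\mathrm{C}^{\geqslant1}(R,R)\longrightarrow K
\]
be the composite of $D$ with this projection.

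An element of $K^n$ is a natural cochain $\Gamma^{\ot n}\to A\cong(A\ot R)/\Gamma$ on $\RB_R$-algebras $A$. For a derivation $\theta$ we have $\theta(\rho b\gamma)=-\theta(t)b_C+(-1)^{|\theta|}\rho b\,\theta(\gamma)$. So, up to a sign in each degree, the differential of $K$ is the Hochschild differential of $\Gamma$ with coefficients in $(A\ot R)/\Gamma$. For $R=R_\lambda$ this is the cochain complex of the Rota-Baxter operator in \cite[Section 6]{WZ24}.

For the rest of this section we grade cohomologically. Let $(v_\alpha)$ be a basis of $V$, with dual basis $(x^\alpha)$. As a graded space, $K=\bigoplus_n\RB_R(n)\ot(V^*)^{\ot n}$ is the free $\RB_R$-algebra $A$ on the elements $x^\alpha$ of degree $1$. Its product is the cup product. Put
\[
z=\sum_\alpha T_{v_\alpha}(x^\alpha),\qquad y=z\ot1_R+\sum_\alpha x^\alpha\ot v_\alpha\ \in\Gamma.
\]
The inner terms of the Hochschild differential form a derivation $\partial$ of the $\RB_R$-algebra $A$, characterised by $\partial y=-y^2$. The two outer terms form the graded commutator with $y$. Therefore
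\begin{equation}\label{Eq: K}
K\cong\big((A\ot R)/\Gamma,\ \partial+[y,-]\big).
\end{equation}
In the same way $\mathrm{C}^{\geqslant1}(R,R)=\big(\Ta(z,x^\alpha)\ot R,\ \partial+[y,-]\big)$, where $(z,x^\alpha)$ now denotes the basis dual to $(1_R,v_\alpha)$. Up to a sign in each degree, $\Theta$ is induced by the evident algebra map $\Ta(z,x^\alpha)\to A$.

\subsection{Free algebras as cell complexes}

A dg algebra $A$ is \emph{cellular} over a dg subalgebra $A_0$ if it is a union of dg subalgebras $A_0\subset A_1\subset\cdots$ with
\[
A_{i+1}=A_i*\Ta(W_i),\qquad\partial W_i\subset W_i+A_i.
\]

\begin{lem}\label{Lem: twist}
Let $A$ be cellular over $A_0$. Let $z,z'\in A_0$ have degree $1$ and satisfy $\partial z=-z^2$ and $\partial z'=-z'^2$. Assume that $A_0^+$ is acyclic for the differential $a\mapsto\partial a+za$. Then $A_0\to A$ is a quasi-isomorphism for the differential $a\mapsto\partial a+za-(-1)^{|a|}az'$.
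\end{lem}

\begin{proof}
Filter $A_{i+1}/A_i$ by the number of letters from $W_i$. The graded pieces are tensor products of complexes $A_i^+\ot W_i\ot\cdots\ot W_i\ot A_i^+$, whose first factor is $(A_i^+,\partial+z\,\cdot)$. So $A_{i+1}/A_i$ is acyclic whenever this factor is. The case $z'=0$ shows by induction that this factor is acyclic for all $i$. The general case follows.
\end{proof}

A \emph{seed} $(A_0,B_0,c)$ consists of a dg algebra $A_0$, a dg subalgebra $B_0$, and an injective chain map $c:B_0\to A_0\ot V$ with $c(uu')=c(u)u'+uc(u')$. We also require a nonnegative weight grading of the graded algebra $A_0$, for which $B_0$ is homogeneous and $c$ has weight $-1$. The differential need not preserve the weight. If $c$ is bijective, then $T=c^{-1}$ makes $A_0$ a dg $\RB_{\Rg}$-algebra, with descendent algebra isomorphic to $B_0$.

\begin{lem}\label{Lem: cells}
Every seed $(A_0,B_0,c)$ extends to a seed $(A,B,c)$ with the following properties.
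\begin{itemize}
\item[(i)] The map $c$ is bijective, $A$ is cellular over $A_0$, and $B$ is cellular over $B_0$.
\item[(ii)] Let $A'$ be a graded $\RB_{\Rg}$-algebra, and let $g:A_0\to A'$ be a map of graded algebras with $T(g\ot\Id)c=g$ on $B_0$. Then $g$ extends uniquely to a map of graded $\RB_{\Rg}$-algebras $A\to A'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W$ be a copy of a homogeneous complement of $c(B_0)$, with its weight raised by one. Then $c$ extends to a bijection $B_0\oplus W\to A_0\ot V$. Use it to transport the differential to $B_0\oplus W$. Put $A_1=A_0*\Ta(W)$ and $B_1=B_0*\Ta(W)$, and extend $c$ to $B_1$ as a derivation. It is a chain map. We claim that it is injective.

The algebra $B_1$ is spanned by words in letters from $W$ and blocks from $B_0$, with no two blocks adjacent. Let $N_k$ be the span of the words with $k$ letters from $W$ and at least one block. Put $U_k=N_k\oplus W^{\ot k+1}$, so that $B_1=\bigoplus_{k\geqslant0}U_k$. The terms of $c(U_k)$ have at most $k$ letters from $W$. Let $c_k$ be the part of $c|_{U_k}$ with exactly $k$ letters; on $N_k$ it differentiates only the blocks. It suffices to show that each $c_k$ is injective. For $k=0$ this holds by construction.

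Let $k\geqslant1$, and write $U_k=U_k'\oplus(W\ot N_{k-1})$. Here $U_k'$ is spanned by $W^{\ot k+1}$ and the words which begin with a block. Project $c_k$ onto the words of $A_1$ which begin with a block from $A_0$. This kills $W\ot N_{k-1}$. Each spanning word of $U_k'$ has the form $u\ot r$, where $u\in B_0\oplus W$ and $r$ begins with a letter from $W$. Its image is $c(u)\ot r$ plus terms whose second factor has smaller weight than $r$. So the projected map is injective on $U_k'$. Hence the kernel of $c_k$ lies in $W\ot N_{k-1}$, where $c_k=\Id\ot c_{k-1}$. The claim follows by induction.

Thus $(A_1,B_1,c)$ is a seed, and $A_0\ot V\subset c(B_1)$. Iterating and taking the union gives (i). In (ii) we must put $g(w)=T(g\ot\Id)c(w)$ for $w\in W$. By \eqref{Eq: RB}, the elements on which $T(g\ot\Id)c=g$ holds form a subalgebra, so the equality holds on $B_1$. Iteration proves (ii).
\end{proof}

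\begin{proof}[Proof of Theorem~\ref{Thm: main}]
We must show that $\Theta$ is a quasi-isomorphism. If $V=0$, both sides are acyclic, so assume $V\neq0$.

Give weight $1$ to $z$, to the elements of $V$ and to the operators $T_v$. Give weight $0$ to $x^\alpha$ and $1_R$. Filter both sides of $\Theta$ by weight minus degree. These filtrations are exhaustive and bounded below in each degree. By Proposition~\ref{Prop: resolution}, $\gr\Theta$ is the map $\Theta$ for $\Rg$. So we may assume $V^2=0$.

Consider the seed
\[
A_0=\Ta(z,x^\alpha),\qquad B_0=\Ta(z),\qquad c(z)=\sum_\alpha x^\alpha\ot v_\alpha,
\]
with $\partial z=-z^2$ and $\partial x^\alpha=-zx^\alpha-x^\alpha z$. By Lemma~\ref{Lem: cells}(ii), its extension $A$ is the free $\RB_R$-algebra on the $x^\alpha$. So it is the dg algebra in \eqref{Eq: K}. Taking the coefficient of $1_R$ identifies $\Gamma$ with $B$.

Define $h$ on words by $h(az)=(-1)^{|a|}a$, and by $h=0$ on words which do not end in $z$. For $\delta=\partial+z\,\cdot$ we have $\delta(1)=z$ and
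\[
\delta(az)=\delta(a)z-(-1)^{|a|}az^2,\qquad
\delta(ax^\alpha)=\delta(a)x^\alpha-(-1)^{|a|}(azx^\alpha+ax^\alpha z).
\]
Hence $\delta h+h\delta=\Id$ on $A_0^+$ and on $B_0^+$. By Lemma~\ref{Lem: twist}, the complexes $A/A_0$ and $B/B_0$ are acyclic for $\partial+[z,-]$.

On $B_0$ this differential sends $z^k$ to $z^{k+1}$ for odd $k$ and to $0$ for even $k$. So $B_0$ is acyclic, and therefore $\Gamma$ is acyclic. The complex $(A/A_0)\ot R$ is an extension of $A/A_0$ by $(A/A_0)\ot V$, so it is acyclic too. Thus both maps in
\[
\mathrm{C}^{\geqslant1}(R,R)=A_0\ot R\longrightarrow A\ot R\longrightarrow(A\ot R)/\Gamma=K
\]
are quasi-isomorphisms.
\end{proof}

\subsection{Deforming the product and permuting the variables}

Let $L^n=\RB_R(n)$ for $n\geqslant1$, with the Hochschild differential of the product $\mu$. Let $K_{\mathbb S}$ and $L_{\mathbb S}$ be the complexes obtained from $K$ and $L$ by allowing the variables to appear in any order. They belong to the symmetric operad with components $\RB_R(n)\ot\bfk[S_n]$.

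\begin{prop}\label{Prop: extra}
The complexes $L$ and $L_{\mathbb S}$ are acyclic, and $K\to K_{\mathbb S}$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Filter $L_{\mathbb S}$ by weight, and $K_{\mathbb S}$ as in the last proof. We may then assume $V^2=0$. The complex $L$ is the free $\RB_R$-algebra on one generator $x$ of degree $1$, with differential $\partial+[x,-]$, where $\partial x=-x^2$. This algebra arises from the seed $(\Ta(x),0,0)$. By Lemma~\ref{Lem: twist}, $L$ is quasi-isomorphic to $\Ta(x)$, which is acyclic as we saw for $B_0$.

Consider a monomial of $K_{\mathbb S}$ whose variables are not in their natural order. Remove the longest initial and final strings of variables which stand in their natural places. Then contract each maximal run $i,i+1,\dots$ to one letter. The result is a permutation $\tau\in S_k$ with $k\geqslant2$, and no term of the differential changes it. We show that the summand $K_\tau$ defined by $\tau$ is acyclic.

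Give the initial string the colour $0$, the runs the colours $1,\dots,k$, and the final string the colour $k+1$. Let $A$ be the free algebra on generators $x_j^\alpha$, for $0\leqslant j\leqslant k+1$, with corresponding elements $z_j$ and $y_j$. Equip $(A\ot R)/\Gamma$ with the differential $a\mapsto\partial a+y_0a-(-1)^{|a|}ay_{k+1}$. Take its direct summand spanned by the monomials whose colours read
\[
0^{n_0}\,\tau(1)^{n_1}\cdots\tau(k)^{n_k}\,(k+1)^{n_{k+1}},\qquad n_0,n_{k+1}\geqslant0,\quad n_1,\dots,n_k\geqslant1.
\]
This summand is isomorphic to $K_\tau$. Indeed, both are total complexes of the same multicomplex, which has one differential for each colour.

The algebra $A$ arises from the seed $A_0=\Ta(z_j,x_j^\alpha)$, $B_0=\Ta(z_j)$, with $c(z_j)=\sum_\alpha x_j^\alpha\ot v_\alpha$. Split off the longest initial subword of colour $0$. This shows that $(A_0^+,\partial+z_0\,\cdot)$ and $(B_0^+,\partial+z_0\,\cdot)$ each have, as a tensor factor, one of the acyclic complexes from the last proof. So Lemma~\ref{Lem: twist} applies with $z=z_0$ and $z'=z_{k+1}$.

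After filtering $R$ by $V$, it remains to treat the $\tau$-summands of $A_0$ and $B_0$. These have the same acyclic tensor factors, so $K_\tau$ is acyclic. The argument for $L_{\mathbb S}$ is the same, with the seed $(\Ta(x_0,\dots,x_{k+1}),0,0)$.
\end{proof}

\section{Deformation theory of Rota-Baxter operads}\label{Sec: deformations}

\subsection{Morphisms}

\begin{thm}\label{Thm: ff}
Every morphism of operads $\RB_R\to\RB_S$ which preserves $\mu$ is induced by a unique morphism of unital algebras $R\to S$.
\end{thm}

\begin{proof}
The algebra $\RB_S(1)$ is free on operators $T_\alpha$, indexed by a basis of a complement of $1_S$. Let $p_r\in\RB_S(1)$ be the image of $T_r$. Suppose that the largest degree $m$ of these polynomials is at least $2$. Let $p$ be the top component of some $p_r$ of degree $m$. Take $s=r$ in \eqref{Eq: RB} and keep the terms of weight $2m$. In $\gr\RB_S$ we obtain
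\[
p(a)p(b)=p\big(a\,p(b)+p(a)\,b\big).
\]

Write $p=\sum_\alpha q_\alpha T_\alpha$, and expand both sides in the basis of Proposition~\ref{Prop: resolution}. Each rewriting step moves the outermost operator of one factor outside the product. So the part of the left-hand side whose innermost product is $aT_\beta(b)$ equals
\[
\sum_\alpha\mathrm{sh}(q_\alpha,q_\beta)\,T_\alpha\big(aT_\beta(b)\big),
\]
where $\mathrm{sh}$ is the shuffle product. The right-hand side has no such terms, since $m\geqslant2$. Hence $\mathrm{sh}(q_\alpha,q_\alpha)=0$ for all $\alpha$. In characteristic $0$ the shuffle algebra is a domain. So $p=0$, a contradiction.

Thus $p_r=T_{\varphi(r)}$ for a unique linear map $\varphi:R\to S$, and $\varphi$ is unital. Comparing the identities \eqref{Eq: RB} for $R$ and $S$ gives $T_{\varphi(rs)-\varphi(r)\varphi(s)}(ab)=0$. By Proposition~\ref{Prop: resolution}, $\varphi$ is multiplicative.
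\end{proof}

\subsection{Flat deformations}

Let $\fa$ be a commutative local Artin algebra with maximal ideal $\mathfrak m$ and residue field $\bfk$. A \emph{deformation} of $\RB_R$ over $\fa$ is an operad $\calq$ of flat $\fa$-modules, together with an isomorphism $\calq/\mathfrak m\calq\cong\RB_R$. Nothing is assumed about its defining identities. Two deformations are equivalent if there is an isomorphism between them which reduces to the identity. We use the same terminology for the unital algebra $R$.

\begin{thm}\label{Thm: deformations}
The assignment $\widetilde R\mapsto\RB_{\widetilde R}$ is a bijection from the equivalence classes of deformations of $R$ over $\fa$ to those of $\RB_R$. The same holds for deformations of $\RB_R$ as a symmetric operad.
\end{thm}

\begin{proof}
We treat the nonsymmetric case. By Proposition~\ref{Prop: extra}, the same proof works in the symmetric case with $K_{\mathbb S}$ and $L_{\mathbb S}$.

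The complex $\calm_{\widetilde R}$ consists of free $\fa$-modules, and its reduction $\calm_R$ has $\mathrm{H}_1=0$. So $\mathrm{Tor}_1^\fa(\RB_{\widetilde R},\bfk)=0$, and $\RB_{\widetilde R}$ is a deformation.

\emph{Surjectivity.} Let $\calq$ be a deformation, and let $I\subset\mathfrak m$ be a nonzero ideal with $\mathfrak mI=0$. Then $I\calq=\RB_R\ot I$. By induction on the length of $\fa$, we may assume that $\calq/I\calq=\RB_{R'}$ for a deformation $R'$ over $\fa/I$.

Lift $\mu$ to $\calq(2)$. Its associator is a cocycle in $L^3\ot I$. Since $L$ is acyclic, we can choose the lift to be associative. Lift the operators $T_v$ arbitrarily. This defines a morphism of graded operads $g:\calm\ot\fa\to\calq$ which kills $t_n$ for $n\geqslant2$.

Lift the product of $R'$ to a unital bilinear product $\widetilde m$ on $R\ot\fa$. Its associator $o=\frac12[\widetilde m,\widetilde m]$ is a normalised Hochschild $3$-cocycle with values in $R\ot I$. The map $\theta=gD_{\widetilde m}$ takes values in $I\calq$, so it is an element of $K^2\ot I$. By Lemma~\ref{Lem: Lie map},
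\[
\theta\circ d=gD_{\widetilde m}^2=gD_o=\Theta(o).
\]
Thus $\Theta(o)$ is a coboundary. By Theorem~\ref{Thm: main}, so is $o$. After changing $\widetilde m$ by a normalised cochain with values in $R\ot I$, we may assume that $\widetilde m$ is associative.

Now $\theta$ is a cocycle. By Theorem~\ref{Thm: main} again, $\theta$ is the sum of $\Theta(c)$ and the coboundary of some $u\in K^1\ot I$, where $c$ is a normalised $2$-cocycle. Replace $\widetilde m$ by $\widetilde m-c$, which is still associative, and correct the lifts of the $T_v$ by $u$. Then $\theta=0$. So $g$ induces a morphism $\RB_{\widetilde R}\to\calq$, where $\widetilde R=(R\ot\fa,\widetilde m)$. It is an isomorphism modulo $\mathfrak m$, hence an isomorphism by flatness.

\emph{Injectivity.} Let $\phi:\RB_{\widetilde R}\to\RB_{\widetilde S}$ be an equivalence, where $\widetilde R$ and $\widetilde S$ are deformations of $R$. Since $\mathrm{H}^2(L)=0$, the products $\phi(\mu)$ and $\mu$ are conjugate under a unary operation congruent to $\Id$. So we may assume that $\phi(\mu)=\mu$.

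Let $A$ be a unital algebra and let $\psi$ be a unital linear map from $\widetilde R$ or $\widetilde S$ to $A$. The operators $T_r(a)=-a\psi(r)$ satisfy \eqref{Eq: RB} if and only if $\psi(rs)=\psi(s)\psi(r)$. In particular $A=\widetilde S^{\mathrm{op}}$ is an $\RB_{\widetilde S}$-algebra on which all unary operations are right multiplications. Pull this structure back along $\phi$. We obtain an algebra map $\psi:\widetilde R\to\widetilde S$ which reduces to the identity, and this map is an equivalence.
\end{proof}

\subsection{Examples}

By Theorem~\ref{Thm: main}, we have $\mathrm{H}^1(K)=\Der(R)$ and $\mathrm{H}^n(K)=\HH^n(R)$ for $n\geqslant2$.

\begin{exam}
Let $\lambda\neq0$. Then $R_\lambda\cong\bfk\times\bfk$, so the deformation complex of the Rota-Baxter operad of weight $\lambda$ is acyclic. Every deformation of this operad is trivial. Its only nontrivial automorphism which preserves $\mu$ is $T\mapsto-\lambda\Id-T$.
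\end{exam}

\begin{exam}
Let $\lambda=0$. The normalised Hochschild complex of $\bfk[\vep]/(\vep^2)$ has one copy of this algebra in each degree. Its differential is multiplication by $2\vep$ in odd degrees and zero in even degrees. So $\mathrm{H}^n(K)$ is one-dimensional for every $n\geqslant1$. It is spanned by
\[
a_1\cdots a_n\quad(n\text{ even}),\qquad T(a_1\cdots a_n)\quad(n\text{ odd}).
\]
Every deformation of $\bfk[\vep]/(\vep^2)$ has the form $\fa[\vep]/(\vep^2-\kappa)$ with $\kappa\in\mathfrak m$. Hence, after a change of generators, every deformation of the Rota-Baxter operad of weight zero is defined by associativity and the modified Rota-Baxter identity
\[
T(a)T(b)=T\big(aT(b)+T(a)b\big)-\kappa\,ab.
\]
\end{exam}

\begin{exam}
With two operators, obstructions appear. Let $R=\bfk\oplus V$ with $V^2=0$, where $V$ has basis $u,v$. Define a normalised cocycle by $c(u,u)=c(v,u)=v$ and $c(u,v)=c(v,v)=0$. Its associator takes the value $v$ on $(u,u,u)$, whereas the coboundary of any normalised $2$-cochain vanishes there. By Theorem~\ref{Thm: deformations}, the operad of two matching Rota-Baxter operators of weight zero has a first-order deformation which does not extend to second order.
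\end{exam}

\end{document}
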